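\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calT}{\mathcal{T}^h}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vdh}{\mathbf{d}_h}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Convergence of the random walk scheme for congested crowd motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The macroscopic crowd motion model was introduced together with a stochastic algorithm: the density is advected on a grid, and random walks carry away the mass above the congestion threshold. The convergence of this algorithm has remained open. We prove it. In rectangular rooms with Lipschitz velocities we obtain explicit Wasserstein rates, with no relation between the time step and the mesh size. In rooms with obstacles and with discontinuous velocities we obtain convergence to the set of weak solutions. The same results hold for a lattice gas with at most one particle per site, whose hydrodynamic limit is therefore the crowd motion model.
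\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the crowd motion model with hard congestion \cite{MRS,MRSV}, a density follows a prescribed velocity field as far as the constraint $\rho\le1$ allows, and a pressure appears where the constraint is active. The authors of the model proposed to simulate it with an algorithm that requires neither an optimization problem nor a linear system. One advects the density on a grid, ignoring the constraint, and lets the excess mass perform random walks until it finds free space. The algorithm performs well, but no proof of its convergence has been available, as Hraivoronska and Santambrogio recall in \cite[Section~1.3]{HS}.

This paper gives such a proof. Its starting point is the device used in \cite{HS} for the fully discrete JKO scheme: keep the usual Wasserstein distance for measures supported on a grid, and compare the transport cost from a node with the costs from its $2d$ neighbors.

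\subsection{The crowd motion model and the algorithm that approximates it}
Given a room $\Omega\subset\R^d$ and a desired velocity $U$, not necessarily a gradient, the model reads
\begin{equation}\label{eq:CM}\tag{CM}
 \partial_t\rho+\nabla\cdot(\rho U)=\Delta p,\qquad 0\le\rho\le1,\quad p\ge0,\quad p(1-\rho)=0,
\end{equation}
with no flux through $\partial\Omega$. It is approximated in \cite{MRSV} by a splitting with time step $\tau$. The \emph{prediction} pushes the density forward by $\mathrm{id}+\tau U$, and the \emph{correction} projects the result on $\{\rho\le1\}$ for the distance $W_2$.

In the algorithm, a random procedure on a grid of size $h$ replaces the projection. A walker leaves each overfull cell with the excess as its load, and fills every cell it visits until the load is exhausted.

The analysis of the splitting does not apply to this procedure, for two reasons. First, the walks do not compute the $W_2$ projection: at large scales, such aggregation rules solve an obstacle problem \cite{LP}. Second, the noise need not be small at the scale of the grid, since next to a wall a load can be as large as the capacity of a cell.

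\subsection{Contribution}
We treat the original algorithm, called (F) for fluid, and a particle version (P) in which each node is empty or occupied. For a rectangular room and a Lipschitz field $U$, Theorem~\ref{th:rate} gives
\[
 \E\max_k W_2(\rho^k,\rho_{k\tau})\le C\big(W_2(\rho^0,\rho_0)+\tau^{1/2}+h^{\alpha/2}\big)
\]
for all $h$ and $\tau$, with an explicit $\alpha\in[1/2,1]$. For (F) we have $\alpha=1$ when $U$ does not point into the walls. Theorem~\ref{th:general} gives convergence, without a rate, in non-convex rooms and for discontinuous fields.

The idea behind the rate is as follows. In \cite{HS}, the inequalities satisfied by a Kantorovich potential at neighboring nodes bound its discrete \emph{gradient}. Read in opposite directions at once, the same inequalities confine the mass coupled to a node to a box, whose sides are \emph{second} differences of the potential. If the node is saturated and the other measure has density at most one, the box cannot be small, and the potential is superharmonic at that node. Walkers only leave saturated nodes. Hence, to first order, they do not increase the expected squared distance to any admissible density. Most of the work consists in extending this to loads of finite size.

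\subsection{Related work}
The exact splitting is analyzed in \cite{MRSV}. Uniqueness for \eqref{eq:CM} in convex domains is proved by Di Marino and M\'esz\'aros \cite{DM}, and our Lemma~\ref{lem:pressure} is a lattice version of their sign property for the pressure.

Other discretizations enforce the constraint by solving a transport problem. The scheme of \cite{HS} solves a linear program at each step. It converges for gradient fields when $h/\tau\to0$, and no rate is given there. The convergence of the Lagrangian scheme of \cite{LMSS} is proved there under an a priori bound, which is verified in dimension one. In \cite{EIJ} the correction is a minimum flow problem.

With unit loads, the correction is internal diffusion limited aggregation \cite{LBG}. Levine and Peres \cite{LP} identify the scaling limit of one aggregation with a macroscopic excess. Gravner and Quastel \cite{GQ} derive a Stefan problem from a continuous-time version without drift. In our setting, the aggregation is repeated $T/\tau$ times and alternates with transport, so the errors have to be summable.

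Several tools are borrowed. Enclosing a discrete subdifferential in a box and applying the inequality of arithmetic and geometric means is the mechanism of discrete Alexandrov estimates \cite{KT}. Reading an upwind scheme as a Markov chain, which gives the order $1/2$ in Wasserstein distance, follows \cite{DLV}. Section~\ref{sec:general} uses the $H^{-1}$ norm, as in \cite{GQ}, and Moreau's catching-up algorithm \cite{Mo}.

\subsection{Numerical cost and limitations}
The proof also bounds the work. In a rectangular room, scheme (P) uses on average $O(h^{-d-2})$ random walk steps on the whole time interval, by \eqref{eq:theta}. This is the cost of an explicit solver for the heat equation.

Our rooms are unions of grid cells. Curved walls and absorbing exits are not covered. The rule for mass that the prediction would send through a wall is our own convention. We do not claim that the exponents $\alpha<1$ are optimal.

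\bigskip
\textbf{Outline.} Section~\ref{sec:setting} defines the schemes and states the results. Section~\ref{sec:toy} explains the mechanism for an infinitesimal load. The error estimate is proved in Section~\ref{sec:box}, and general rooms are treated in Section~\ref{sec:general}.

\section{Setting of the problem and statement of the main results}\label{sec:setting}

\subsection{Continuous model}
Let $d\ge2$, and let $\Omega$ be the interior of a finite union of closed cubes of a grid of size $h_0$. We assume that $\Omega$ is connected, has a Lipschitz boundary, and satisfies $|\Omega|>1$. The field $U:\overline\Omega\to\R^d$ is bounded and Borel, and $\rho_0\le1$ is a probability density on $\Omega$.

\begin{definition}
A \emph{weak solution} of \eqref{eq:CM} is a narrowly continuous curve of probability densities $\rho_t\le1$ on $\Omega$ for which there is $p\in L^2(0,T;H^1(\Omega))$ with $p\ge0$, $p(1-\rho)=0$ and
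\[
 \int_\Omega\varphi\,(\rho_t-\rho_0)=\int_0^t\!\!\int_\Omega(\rho U-\nabla p)\cdot\nabla\varphi\qquad\text{for all }\varphi\in C^\infty(\R^d),\ t\in[0,T].
\]
\end{definition}
Since $\nabla p=0$ a.e.\ on $\{p=0\}$, we have $\nabla p=\rho\nabla p$. Thus $\rho$ solves the continuity equation with velocity $U-\nabla p$.

\subsection{Discretization}
Let $h_0/h$ and $K=T/\tau$ be integers, and set $t_k=k\tau$. Divide $\Omega$ into cubes $Q_x$ of side $h$. Let $\calT$ be the set of their centers, and $\vdh=\{\pm he_1,\dots,\pm he_d\}$. A \emph{discrete density} is a function $\sigma:\calT\to[0,\infty)$ with $\sum_x\sigma(x)h^d=1$. In Wasserstein distances it stands for the atomic measure $\sum_x\sigma(x)h^d\delta_x$.

We fix a discrete density $\rho^0\le1$. Given $\rho^k\le1$, we construct $\rho^{k+1}\le1$ in two stages, and $\calF_k$ denotes the history up to $\rho^k$.

\subsubsection{Prediction}
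Let $x+\eta_x$ be the center of the cell of the infinite grid that contains a uniform random point of $Q_x+\tau U(x)$. Each coordinate of $\eta_x$ is an unbiased rounding of $\tau U_i(x)$ to one of the two nearest multiples of $h$. Hence
\begin{equation}\label{eq:eta}
 \E\eta_x=\tau U(x),\quad|\eta_x|\le C(h+\tau),\quad\E|\eta_x|\le C\tau,\quad\Prob(\eta_x\ne0)\le\frac{C\tau}{h+\tau}.
\end{equation}
Set $x'=x+\eta_x$ if this point is in $\calT$, and $x'=x$ otherwise. The predicted density $\tilde\rho^k$ is defined in one of two ways.
\begin{itemize}
\item[(F)] $\tilde\rho^k(z)=\sum_x\rho^k(x)\Prob(x'=z)$. Each translated cell is shared among the cells it overlaps.
\item[(P)] $\tilde\rho^k(z)=\sum_x\rho^k(x)\Ind_{\{x'=z\}}$, with fresh independent jumps $x'$. Here $\rho^0$, and then every $\rho^k$, takes values in $\{0,1\}$.
\end{itemize}

\subsubsection{Correction}
Start from $\tilde\rho^k$. While some node has density above $1$, choose such a node $X_0$, by any rule depending on the past, and remove from it a load $m_0$. The load is the whole excess in (F), and it is $1$ in (P). Call $b_0$ the remaining density.

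The load then follows the reflected simple random walk. A direction $\vh\in\vdh$ is drawn uniformly, and $X_{n+1}=X_n+\vh$ if this point is in $\calT$, while $X_{n+1}=X_n$ otherwise. On arrival the walker deposits $\min\{m_n,(1-b_n(X_{n+1}))_+\}$, which defines the new load $m_{n+1}$ and the new density at rest $b_{n+1}$. The walk stops at the first time $N$ with $m_N=0$. When no excess is left, the density is $\rho^{k+1}$.

Since $|\Omega|>1$, each walk stops no later than the time at which it has visited all the nodes, so $\E N<\infty$. Deposits create no excess, so the number of walks is bounded. The total density $\sigma_n=b_n+m_n\Ind_{X_n}$ satisfies
\begin{equation}\label{eq:walk}
 \sigma_{n+1}=\sigma_n+m_n(\Ind_{X_{n+1}}-\Ind_{X_n}),\qquad b_n(X_n)\ge1\qquad\text{for }n<N.
\end{equation}
We write $\bar m$ for a deterministic bound on the loads, and set
\[
 \Lambda^k=\sum_{\text{walks}}m_0h^d=\sum_x(\tilde\rho^k(x)-1)_+h^d,\qquad\Theta^k=\sum_{\text{walks}}\ \sum_{n<N}m_nh^{d+2}.
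\]
These are the mass set in motion during step $k$ and, up to a constant factor, the space-time integral of the discrete pressure. The excess is at most the mass moved by the prediction, so \eqref{eq:eta} gives
\begin{equation}\label{eq:Lambda}
 \E[\Lambda^k|\calF_k]\le C\tau/h.
\end{equation}

\subsection{Main results}
The error estimate holds under the following hypothesis.

\medskip\noindent\fbox{\begin{minipage}{0.95\linewidth}
\textbf{Assumption (A).} $\Omega$ is a product of intervals and $U$ is Lipschitz continuous.
\end{minipage}}\medskip

\begin{theorem}[Main result for rectangular rooms]\label{th:rate}
Assume \textup{(A)} and let $(\rho,p)$ be a weak solution of \eqref{eq:CM}. For all $h$ and $\tau$,
\[
 \E\max_{k\le K}W_2(\rho^k,\rho_{t_k})\le C\big(W_2(\rho^0,\rho_0)+\tau^{1/2}+h^{\alpha/2}\big),
\]
where $C$ depends only on $\Omega$, $T$, $U$ and $\|p\|_{L^2H^1}$, and, with $\mathbf n$ the outer normal,
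\[
 \alpha=\begin{cases}1&\text{for \textup{(F)}, if }U\cdot\mathbf n\le0\text{ on }\partial\Omega,\\ d/(d+1)&\text{for \textup{(F)} in general},\\ d/(d+2)&\text{for \textup{(P)}}.\end{cases}
\]
\end{theorem}

For general rooms we ask much less of $U$, and we restrict the time step.

\medskip\noindent\fbox{\begin{minipage}{0.95\linewidth}
\textbf{Assumption (B).} $U$ is continuous at almost every point, and $\tau\le C_0h$ for a fixed $C_0$.
\end{minipage}}\medskip

\begin{theorem}[Main result for general rooms]\label{th:general}
Assume \textup{(B)}, and let $h\to0$ with $W_2(\rho^0,\rho_0)\to0$. Then the set $\mathcal S$ of weak solutions starting from $\rho_0$ is not empty and, for both \textup{(F)} and \textup{(P)},
\[
 \inf_{\rho\in\mathcal S}\ \max_{k\le K}W_2(\rho^k,\rho_{t_k})\longrightarrow0\qquad\text{in probability.}
\]
\end{theorem}

Both proofs use the following maximal inequality.

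\begin{lemma}\label{lem:max}
Let $Y_k,\varepsilon_k\ge0$ be adapted, with $Y_0$ deterministic and $\E[Y_{k+1}|\calF_k]\le e^{c\tau}Y_k+\varepsilon_k$ for some $c\ge0$. Then $\E\max_{k\le K}\sqrt{Y_k}\le2e^{cT/2}A^{1/2}$, where $A=Y_0+\sum_{k<K}\E\varepsilon_k$.
\end{lemma}
\begin{proof}
The process $Z_k=e^{-ct_k}Y_k+\E[\sum_{j=k}^{K-1}\varepsilon_j|\calF_k]$ is a nonnegative supermartingale. Hence $\Prob(\max_kZ_k>\lambda^2)\le\min\{1,A/\lambda^2\}$, and we integrate in $\lambda$.
\end{proof}

\section{Correction by an infinitesimal load}\label{sec:toy}

Let $\sigma$ be a discrete density and $\nu\le1$ a probability density on $\Omega$. Let $\gamma$ be an optimal plan from $\sigma$ to $\nu$, with Kantorovich potential $\varphi$ for the cost $|x-y|^2/2$. The inequality on which \cite{HS} is built reads
\begin{equation}\label{eq:HS}
 \varphi(x+\vh)-\varphi(x)\le\vh\cdot(x-y)+\tfrac12h^2\qquad\text{for }(x,y)\in\operatorname{spt}\gamma,\ \vh\in\vdh.
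\end{equation}
Write $D_i\varphi(x)=h^{-2}(\varphi(x+he_i)-2\varphi(x)+\varphi(x-he_i))$.

\begin{proposition}\label{prop:toy}
If $\sigma(x)\ge1$ and all the neighbors of $x$ are in $\calT$, then $\sum_iD_i\varphi(x)\le0$.
\end{proposition}
\begin{proof}
With $\vh=\pm he_i$, inequality \eqref{eq:HS} confines $y_i$ to an interval of length $h(1-D_i\varphi(x))$. The product of these intervals carries $\nu$-mass at least $h^d$, and $\nu\le1$. Therefore
\[
 1\le\prod_i(1-D_i\varphi(x))\le\Big(1-\frac1d\sum_iD_i\varphi(x)\Big)^d.\qedhere
\]
\end{proof}

Since $\varphi$ is the first variation of $\frac12W_2^2(\cdot,\nu)$, this suggests that $W_2^2(\sigma_n,\nu)$ is almost a supermartingale. It does not prove it: $W_2^2(\cdot,\nu)$ is convex and not smooth, so its first variation only gives a lower bound on the increments. In the next section we build the box directly from the transport plan.

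\section{Rectangular rooms}\label{sec:box}

We assume (A). Since $\Omega$ is bounded, we may also assume that $h$ and $\tau$ are small. The proof of Theorem~\ref{th:rate} proceeds as follows.
\begin{enumerate}
\item Lemma~\ref{lem:box} extends Proposition~\ref{prop:toy} to finite loads, with a relative error proportional to the load.
\item To make the loads small, we average all densities with the kernel of the walk itself. This mixes saturated and unsaturated nodes, but a walker cannot spend long near free space without losing its load (Lemmas~\ref{lem:defect} and~\ref{lem:correction}).
\item Lemmas~\ref{lem:prediction}--\ref{lem:exact} compare the prediction with the exact solution.
\item We bound the loads and choose the averaging scale in Section~\ref{sec:conclusion}.
\end{enumerate}

\subsection{The correction and corresponding inequalities}

\begin{lemma}\label{lem:box}
Let $\omega\ge1$, let $\nu\le\omega^{-d}$ be a probability density on $\Omega$, let $\mu$ be a discrete density, and let $0\le a\le\mu$. Let $a_\vh(z)\ge0$ be random, with $\sum_{\vh}a_\vh(z)=a(z)$ and $\E a_\vh(z)=a(z)/2d$. Define $\mu'$ by moving, for all $z$ and $\vh$, the amount $a_\vh(z)$ from $z$ to $z+\vh$, or leaving it at $z$ if $z+\vh\notin\calT$. Then
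\[
 \E W_2^2(\mu',\nu)\le W_2^2(\mu,\nu)+h^{d+2}\sum_za(z)\Big[1-\omega+\omega\big((1-\mu(z))_++2d\,a(z)\big)\Big].
\]
\end{lemma}
\begin{proof}
If $z+\vh\notin\calT$, every point of $\Omega$ is closer to $z$ than to $z+\vh$. We may therefore compute as if all the moves took place. Take an optimal plan between $\mu$ and $\nu$, and let $\nu_z\le\nu$ be the part of $\nu$ coupled to $z$. Coupling a point $y$ to $z+\vh$ instead of $z$ changes its cost by
\begin{equation}\label{eq:cost}
 |z+\vh-y|^2-|z-y|^2=h^2-2\vh\cdot(y-z).
\end{equation}
Fix $z$ with $a=a(z)>0$, and set $u=\mu(z)-2da$.

If $u\le0$, we couple the amount $a_\vh$ to the fraction $a_\vh/\mu(z)$ of $\nu_z$. The linear terms in \eqref{eq:cost} cancel on average, and the expected change of cost is $ah^{d+2}$.

If $u>0$, we remove from $\nu_z$, one after the other, $2d$ caps of mass $ah^d$. The cap of direction $\vh$ is the part of what remains on which $y\cdot\vh$ is largest. The final remainder has mass $uh^d$ and lies in a box $\prod_i[l_i^-,l_i^+]$, such that the caps of directions $he_i$ and $-he_i$ lie in $\{y_i\ge l_i^+\}$ and $\{y_i\le l_i^-\}$ respectively. Since $\nu_z\le\omega^{-d}$,
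\[
 \frac1d\sum_i(l_i^+-l_i^-)\ge\prod_i(l_i^+-l_i^-)^{1/d}\ge\omega hu^{1/d}.
\]
Couple the amount $a_\vh$ to the fraction $a_\vh/a$ of the cap of direction $\vh$. By \eqref{eq:cost}, the expected change of cost is at most
\[
 \frac{ah^d}{2d}\sum_i\big(2h^2-2h(l_i^+-l_i^-)\big)\le ah^{d+2}(1-\omega u^{1/d}).
\]

In both cases we obtain the bound $ah^{d+2}(1-\omega u_+^{1/d})$. It remains to note that $u_+^{1/d}\ge\min\{u,1\}\ge1-(1-\mu(z))_+-2da$, and to sum over $z$.
\end{proof}

We now define the averaging. Let $\Phi:\R^d\to\overline\Omega$ be the folding map generated by the reflections in the faces of $\Omega$. It is $1$-Lipschitz, and it maps the simple random walk on the infinite grid to the reflected walk. Fix an integer $0\le s\le h^{-2}$ and put $r=h\sqrt s$. Let $S$ be the sum of $s$ independent uniform elements of $\vdh$, and let $P(x,\cdot)$ be the law of $\Phi(x+S)$.

The matrix $P$ is the $s$-step transition matrix of the reflected walk, and it is symmetric and stochastic. The standard heat kernel bound on the discrete torus obtained by doubling $\Omega$, and the identity $\E|S|^2=r^2$, give
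\begin{equation}\label{eq:P}
 \max P\le C(1+s)^{-d/2},\qquad W_2(P\sigma,\sigma)\le r\quad\text{for every discrete density }\sigma.
\end{equation}

\begin{lemma}\label{lem:defect}
Along one walk, let $v_n=(1-b_n)_+$ be the free space. Conditionally on the history up to the start of the walk,
\[
 \E\sum_{n<N}(P^2v_n)(X_n)\le2s(1+m_0).
\]
\end{lemma}
\begin{proof}
Continue the walk after time $N$, with zero load. By the Markov property, the left-hand side equals $\E\sum_{n<N}v_n(X_{n+2s})$. If $n+2s<N$, the node $X_{n+2s}$ is saturated at time $n+2s$, by \eqref{eq:walk}. Its free space at time $n$ has then been filled by this walker, so $v_n(X_{n+2s})\le m_n-m_{n+2s}$. These terms add up to at most $2sm_0$. There are at most $2s$ other terms, each bounded by $1$.
\end{proof}

\begin{lemma}\label{lem:correction}
Let $\omega$ and $\nu$ be as in Lemma~\ref{lem:box}, and set $\beta=2d\,\bar m\max P$. Conditionally on $\calF_k$ and on the prediction,
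\[
 \E W_2^2(P\rho^{k+1},\nu)\le W_2^2(P\tilde\rho^k,\nu)+(1-\omega+\omega\beta)\,\E\Theta^k+2\omega(1+\bar m)r^2\Lambda^k.
\]
\end{lemma}
\begin{proof}
Consider a step $n<N$ of a walk, with direction $\vh$. In $P\sigma_n$ the load is spread according to the law of $\Phi(X_n+S)$. In $P\sigma_{n+1}$ it is spread according to the law of $\Phi(X_n+S+\vh)$. This also holds if the step is blocked, because the law of $S$ is invariant under coordinate reflections.

For each value of $S$, the second point is obtained from the first by one step of the reflected walk. The direction of that step is a fixed reflection of $\vh$, hence uniform on $\vdh$. So Lemma~\ref{lem:box} applies with $\mu=P\sigma_n$ and $a=m_nP(X_n,\cdot)$. Since $\sigma_n\ge1-v_n$, we have $(1-\mu)_+\le Pv_n$. The conditional expectation of the increment of $W_2^2(P\sigma_n,\nu)$ is therefore at most
\[
 m_nh^{d+2}\big[1-\omega+\omega(P^2v_n)(X_n)+\omega\beta\big].
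\]
The increments are bounded and $\E N<\infty$, so we may sum over $n<N$ and over the walks. We conclude by $m_n\le m_0\le\bar m$ and Lemma~\ref{lem:defect}.
\end{proof}

\subsection{The prediction and the exact solution}
Write $\Psi_\theta=\mathrm{id}+\theta U$ for $0\le\theta\le\tau$. This map may send points outside $\Omega$, and Wasserstein distances are computed in $\R^d$.

\begin{lemma}\label{lem:prediction}
For every probability measure $\nu$ on $\overline\Omega$,
\begin{align}
 \E[W_2^2(P\tilde\rho^k,\nu)|\calF_k]&\le W_2^2(P\rho^k,\nu)+C\tau,\label{eq:pred1}\\
 \E[W_2^2(P\tilde\rho^k,\nu)|\calF_k]&\le W_2^2\big((\Psi_\tau)_\#P\rho^k,\nu\big)+C\tau(r+h+\tau).\label{eq:pred2}
\end{align}
\end{lemma}
\begin{proof}
Draw $x$ with law $\rho^k$, the vector $S$ and the jumps independently. Set $z=\Phi(x+S)$ and $z'=\Phi(x'+S)$. Then $z$ has law $P\rho^k$, and $z'$ has law $P\tilde\rho^k$; in case (P) the latter holds conditionally on the jumps. Moreover $|z'-z|\le|\eta_x|$.

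Draw $y$ with law $\nu$, independently of the jumps given $(x,S)$. In both schemes the left-hand sides are then at most $\E|z'-y|^2$. If we choose $(z,y)$ to be an optimal coupling, \eqref{eq:pred1} follows from $\E|\eta_x|\le C\tau$.

For \eqref{eq:pred2}, choose $(\Psi_\tau(z),y)$ to be an optimal coupling, and let $D=z'-\Psi_\tau(z)$. By \eqref{eq:eta}, $\E|D|^2\le C\tau(h+\tau)$. Expanding the square,
\[
 \E|z'-y|^2\le\E|\Psi_\tau(z)-y|^2+C\tau(h+\tau)+C\,\E\big|\E[D|x,S]\big|.
\]
If $\operatorname{dist}(x,\partial\Omega)>|S|+C(h+\tau)$, then $z=x+S$ and $z'=z+\eta_x$. In this case $|\E[D|x,S]|=\tau|U(x)-U(z)|\le C\tau|S|$. In the opposite case $|\E[D|x,S]|\le C\tau$, and this case has probability at most $C(r+h+\tau)$, because $\rho^k\le1$ and $\E|S|\le r$.
\end{proof}

\begin{lemma}\label{lem:pressure}
Let $\mu\le1$ be a discrete density and $\nu\le1$ a probability density on $\Omega$. Let $q\in H^1(\Omega)$ satisfy $q\ge0$ and $q(1-\nu)=0$. If $\mathsf T$ is the optimal map from $\nu$ to $(\Psi_\theta)_\#\mu$, then
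\[
 \int_\Omega\nabla q\cdot(\mathsf T(y)-y)\dd y\le C(h+\tau)\|q\|_{H^1}.
\]
\end{lemma}
\begin{proof}
The map $\mathsf T$ is the gradient of a maximum of finitely many affine functions. Thus $\Omega$ is tiled by convex polytopes $L_x$, on which $\mathsf T=\Psi_\theta(x)$, and $\nu(L_x)=\mu(x)h^d$. In particular $|L_x\cap\{q>0\}|\le h^d$. By the divergence theorem,
\begin{equation}\label{eq:div}
 \int_{L_x}\nabla q\cdot(\Psi_\theta(x)-y)=\int_{\partial L_x}q\,(\Psi_\theta(x)-y)\cdot\mathbf n+d\int_{L_x}q.
\end{equation}
The Gagliardo--Nirenberg inequality states that $\|f\|_{L^{d/(d-1)}}\le\frac1{2d}\sum_i|\partial_if|(\R^d)$ for compactly supported $f\in BV(\R^d)$. We apply it to $f=q\Ind_{L_x}$ and use H\"older's inequality. With $|\cdot|_1$ the $\ell^1$ norm, this gives
\begin{equation}\label{eq:GN}
 d\int_{L_x}q\le\frac h2\int_{\partial L_x}q\,|\mathbf n|_1+\frac h2\int_{L_x}|\nabla q|_1.
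\end{equation}

On a face shared by $L_x$ and $L_{\bar x}$, the normal pointing out of $L_x$ is $\zeta/|\zeta|$, with $\zeta=\Psi_\theta(\bar x)-\Psi_\theta(x)$. The lattice vector $\zeta_0=\bar x-x$ satisfies $h|\zeta_0|_1\le|\zeta_0|^2$, and $|\zeta-\zeta_0|\le C\tau|\zeta_0|$. Hence $\lambda h|\zeta|_1\le|\zeta|^2$ with $\lambda=1-C\tau\in(0,1]$.

We bound the fraction $\lambda$ of the last term of \eqref{eq:div} by \eqref{eq:GN}, and sum over $x$. On an inner face, the coefficient of $q$ is $-|\zeta|+\lambda h|\zeta|_1/|\zeta|\le0$. On $\partial\Omega$ it is at most $\tau\|U\|_\infty$, since the nodes are at distance at least $h/2$ from the walls. What remains is at most
\[
 C\tau\int_{\partial\Omega}q+C\tau\int_\Omega q+Ch\int_\Omega|\nabla q|,
\]
and the trace inequality concludes the proof.
\end{proof}

\begin{lemma}\label{lem:exact}
For every discrete density $\mu\le1$,
\[
 W_2^2\big((\Psi_\tau)_\#\mu,\rho_{t_{k+1}}\big)\le e^{C\tau}W_2^2(\mu,\rho_{t_k})+C(h+\tau)\int_{t_k}^{t_{k+1}}(1+\|p_t\|_{H^1})\dd t.
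\]
\end{lemma}
\begin{proof}
The function $w(t)=W_2^2((\Psi_{t-t_k})_\#\mu,\rho_t)$ is absolutely continuous. By the superposition principle \cite[Theorem~8.2.1]{AGS}, $\rho_t$ is the law of a random curve $y_t$ with $\dot y_t=(U-\nabla p_t)(y_t)$. As a curve with values in $L^2$ of the probability space, $t\mapsto y_t$ is absolutely continuous, hence differentiable a.e.

At a time $t$ where both derivatives exist, write the optimal map as $\mathsf T(y)=\Psi_{t-t_k}(x(y))$ with $x(y)\in\calT$. Moving both ends of this coupling gives
\[
 \tfrac12w'(t)\le\int_\Omega(\mathsf T(y)-y)\cdot\big(U(x(y))-U(y)\big)\rho_t\dd y+\int_\Omega(\mathsf T(y)-y)\cdot\nabla p_t\dd y.
\]
The first term is at most $C(w(t)+\tau^2)$, and the second is bounded by Lemma~\ref{lem:pressure}. Gr\"onwall's lemma gives the claim.
\end{proof}

\subsection{Convergence results}\label{sec:conclusion}

\begin{lemma}\label{lem:loads}
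For scheme \textup{(F)} we have $\Lambda^k\le C\tau$, and we can take $\bar m\le C$. If $U\cdot\mathbf n\le0$ on $\partial\Omega$, we can take $\bar m\le C\tau$.
\end{lemma}
\begin{proof}
Since $\rho^k\le1$,
\[
 \tilde\rho^k(z)\le\sum_{x\in\calT}\prod_i\Big(1-\frac{|z_i-x_i-\tau U_i(x)|}{h}\Big)_++\Prob(z+\eta_z\notin\calT).
\]
For small $\tau$ the map $\Psi_\tau$ is bi-Lipschitz. So the nodes $x$ that contribute to the sum lie within distance $Ch$ of one of them, say $x_*$, and their number is bounded. Replacing $U(x)$ by $U(x_*)$ in these terms changes the sum by at most $C\tau$. With a constant shift, the sum over the whole lattice is $1$. The first term is thus at most $1+C\tau$.

By \eqref{eq:eta}, the second term is at most $C\tau/(h+\tau)$, and it vanishes outside a boundary layer of width $C(h+\tau)$. This proves the first two claims.

Suppose that $U\cdot\mathbf n\le0$, and let $\ell$ be the distance from $z$ to a face with normal $\mathbf n$. Then $U(z)\cdot\mathbf n\le C\ell$. The probability that $z+\eta_z$ lies beyond this face is at most $\E(\eta_z\cdot\mathbf n)_+/\ell=\tau(U(z)\cdot\mathbf n)_+/\ell\le C\tau$.
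\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
Let $M=\sum_{k<K}\E\Lambda^k$. We choose $s$ as follows, using \eqref{eq:P}, Lemma~\ref{lem:loads} and \eqref{eq:Lambda}.
\begin{itemize}
\item For (F) with $U\cdot\mathbf n\le0$, take $s=0$. Then $r=0$ and $\beta\le C\tau$.
\item For (F) in general, take $s=\lceil h^{-2/(d+1)}\rceil$. Then $M\le C$ and $r+\beta\le Ch^{d/(d+1)}$.
\item For (P), take $s=\lceil h^{-2/(d+2)}\rceil$. Then $\bar m=1$, $M\le C/h$, $r\le Ch^{(d+1)/(d+2)}$ and $\beta\le Ch^{d/(d+2)}$.
\end{itemize}
In the three cases,
\begin{equation}\label{eq:choice}
 r+h+\tau+\beta+r^2M\le C(\tau+h^\alpha).
\end{equation}

\emph{Step 1. Bound on the discrete pressure.} Apply Lemma~\ref{lem:correction} and \eqref{eq:pred1} to the uniform density $\nu=1/|\Omega|$, with $\omega=|\Omega|^{1/d}>1$. By \eqref{eq:choice}, for small $h$ and $\tau$ we have $1-\omega+\omega\beta\le-(\omega-1)/2$. Summing over $k$, we find
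\begin{equation}\label{eq:theta}
 \sum_{k<K}\E\Theta^k\le C\big(\operatorname{diam}(\Omega)^2+T+r^2M\big)\le C.
\end{equation}

\emph{Step 2. Error estimate.} Let $Y_k=W_2^2(P\rho^k,\rho_{t_k})$. We use successively Lemma~\ref{lem:correction} with $\nu=\rho_{t_{k+1}}$ and $\omega=1$, inequality \eqref{eq:pred2}, and Lemma~\ref{lem:exact} with $\mu=P\rho^k\le1$. This yields $\E[Y_{k+1}|\calF_k]\le e^{C\tau}Y_k+\varepsilon_k$, where
\[
 \varepsilon_k=C(r+h+\tau)\int_{t_k}^{t_{k+1}}(1+\|p_t\|_{H^1})\dd t+\E\big[\beta\Theta^k+Cr^2\Lambda^k\,\big|\,\calF_k\big].
\]
By \eqref{eq:choice} and \eqref{eq:theta}, $\sum_k\E\varepsilon_k\le C(\tau+h^\alpha)$. We apply Lemma~\ref{lem:max}, and remove the averaging by means of $W_2(P\rho^k,\rho^k)\le r$.
\end{proof}

\section{General rooms}\label{sec:general}

We now assume (B). Lemmas~\ref{lem:box} and~\ref{lem:pressure} use the shape of the room, so we replace the Kantorovich potential by the Newtonian one. It is again superharmonic at saturated nodes. We use this to show that the random scheme stays close to a sequence with an exact discrete pressure, and then pass to the limit by compactness.

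\subsection{Comparison with an exact projection}
Let $\langle f,g\rangle=\sum_xf(x)g(x)h^d$ and $\Delta_hf(x)=h^{-2}\sum_z(f(z)-f(x))$, where $z$ runs over the neighbors of $x$ in $\calT$. Set $\|\nabla_hf\|^2=\langle-\Delta_hf,f\rangle$. For $f$ of mean zero, set $\|f\|_{-1}^2=\langle f,(-\Delta_h)^{-1}f\rangle$. This is the norm dual to $\|\nabla_h\cdot\|$.

We identify grid functions with functions that are constant on the cells, and we use two standard facts \cite{EGH}. The Poincar\'e--Wirtinger inequality holds uniformly in $h$. Moreover, if $\langle f_h,f_h\rangle+\|\nabla_hf_h\|^2$ is bounded as $h\to0$, then a subsequence converges in $L^2(\Omega)$ to some $f\in H^1(\Omega)$, and $\langle-\Delta_hf_h,\varphi\rangle\to\int_\Omega\nabla f\cdot\nabla\varphi$ for smooth $\varphi$.

Under (B), the jumps satisfy $|x'-x|\le Ch$, so we can take $\bar m\le C$. Since $\partial\Omega$ is Lipschitz, $x$ and $x'$ are joined in $\calT$ by a path with a bounded number of edges.

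\begin{lemma}\label{lem:H-1}
Let $\xi:\calT\to(-\infty,1]$ satisfy $\langle\xi,1\rangle=1$. Conditionally on $\calF_k$ and on the prediction,
\[
 \E\|\rho^{k+1}-\xi\|_{-1}^2\le\|\tilde\rho^k-\xi\|_{-1}^2+Ch^2|\log h|\,\Lambda^k.
\]
\end{lemma}
\begin{proof}
Let $\chi_x=h^{-d}\Ind_x-|\Omega|^{-1}$ and $g(x)=\|\chi_x\|_{-1}^2$. The quantity $h^{d-2}\|\chi_x-\chi_z\|_{-1}^2$ is the effective resistance between $x$ and $z$. In a cubic grid with $n$ nodes per side, the cosine expansion bounds all effective resistances by $Cn^{2-d}\sum_{0<|j|_\infty<n}|j|^{-2}\le C\log n$. Effective resistance is a metric and decreases when edges are added. Chaining the finitely many cubes that form $\Omega$, we obtain the bound $C|\log h|$ on $\calT$. As $\chi_x$ is the average over $z$ of $\chi_x-\chi_z$, we get $0\le g\le Ch^{2-d}|\log h|$.

Along a walk, put $\mu_n=m_nh^d$ and $f_n=b_n-\xi+\mu_n/|\Omega|$. Then $f_n$ has mean zero and $\sigma_n-\xi=f_n+\mu_n\chi_{X_n}$. With $\psi_n=(-\Delta_h)^{-1}f_n$, the first identity in \eqref{eq:walk} gives
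\[
 \|\sigma_{n+1}-\xi\|_{-1}^2-\|\sigma_n-\xi\|_{-1}^2=2\mu_n\big(\psi_n(X_{n+1})-\psi_n(X_n)\big)+\mu_n^2\big(g(X_{n+1})-g(X_n)\big).
\]
The first term has conditional expectation $-\mu_nh^2f_n(X_n)/d$, which is nonpositive because $b_n(X_n)\ge1\ge\xi(X_n)$. Since $\mu_n$ is nonincreasing, summation by parts bounds the sum of the second terms by $\mu_0^2\max g\le C\mu_0h^2|\log h|$. We sum over the walks.
\end{proof}

Define $F^k=\tau^{-1}(\E[\tilde\rho^k|\calF_k]-\rho^k)$, so that
\[
 \langle F^k,\varphi\rangle=\tau^{-1}\sum_x\rho^k(x)\,\E[\varphi(x')-\varphi(x)]\,h^d.
\]
We have $\Prob(x'\ne x)\le C\tau/h$, the paths from $x$ to $x'$ have bounded length, and $x'=x+\eta_x$ outside a boundary layer of width $Ch$. Together with \eqref{eq:eta}, this gives
\begin{equation}\label{eq:F}
 \|F^k\|_{-1}\le C,\qquad\langle F^k,\varphi\rangle=\langle\rho^k,U\cdot\nabla\varphi\rangle+O(h)\quad\text{for smooth }\varphi.
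\end{equation}

Let $\xi^0=\rho^0$, and let $\xi^{k+1}$ be the projection of $\xi^k+\tau F^k$ on the convex set $\{\xi\le1,\ \langle\xi,1\rangle=1\}$ for the norm $\|\cdot\|_{-1}$. Note that $\xi^{k+1}$ is $\calF_k$-measurable. The optimality conditions provide $q^k\ge0$ with
\begin{equation}\label{eq:xi}
 \xi^{k+1}=\xi^k+\tau F^k+\tau\Delta_hq^k,\qquad q^k(1-\xi^{k+1})=0.
\end{equation}
Since $\xi^k$ belongs to the convex set, \eqref{eq:F} implies
\begin{equation}\label{eq:bounds}
 \|\nabla_hq^k\|\le\|F^k\|_{-1}\le C,\qquad\|\xi^{k+1}-\xi^k\|_{-1}\le C\tau.
\end{equation}

\begin{lemma}\label{lem:close}
We have $\E\max_{k\le K}\|\rho^k-\xi^k\|_{-1}\le C(h|\log h|)^{1/2}$.
\end{lemma}
\begin{proof}
By \eqref{eq:xi}, $\langle q^k,\rho^k-\xi^{k+1}\rangle=\langle q^k,\rho^k-1\rangle\le0$. Hence $\langle q^k,\rho^k-\xi^k\rangle\le C\tau$ by \eqref{eq:bounds}, and
\[
 \|\rho^k+\tau F^k-\xi^{k+1}\|_{-1}^2=\|\rho^k-\xi^k-\tau\Delta_hq^k\|_{-1}^2\le\|\rho^k-\xi^k\|_{-1}^2+C\tau^2.
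\]
In case (F) we have $\tilde\rho^k=\rho^k+\tau F^k$. In case (P) the difference is a sum of independent centered terms, of total variance at most $\sum_xh^{2d}\,\E\|\chi_{x'}-\chi_x\|_{-1}^2\le C\tau h$. Lemma~\ref{lem:H-1} with $\xi=\xi^{k+1}$, and \eqref{eq:Lambda}, now give
\[
 \E\big[\|\rho^{k+1}-\xi^{k+1}\|_{-1}^2\,\big|\,\calF_k\big]\le\|\rho^k-\xi^k\|_{-1}^2+C\tau h|\log h|.
\]
We conclude by Lemma~\ref{lem:max}.
\end{proof}

\subsection{Compactness and convergence}

\begin{proof}[Proof of Theorem~\ref{th:general}]
By Lemma~\ref{lem:close}, it suffices to prove a deterministic statement: every sequence of realizations with $h\to0$ and $\max_k\|\rho^k-\xi^k\|_{-1}\to0$ has a subsequence that converges, uniformly in time, to a weak solution. Take such a sequence, and set $\rho^h(t)=\rho^k$ and $q^h(t)=q^k$ for $t\in[t_k,t_{k+1})$.

\emph{Step 1. The density.} By \eqref{eq:bounds}, $\|\rho^k-\rho^j\|_{-1}\le C|t_k-t_j|+o(1)$. By the Arzel\`a--Ascoli theorem, a subsequence of $\rho^h$ converges uniformly in time for $W_2$ to a continuous curve $\rho$ starting from $\rho_0$. Since $0\le\rho^h\le1$, we have $0\le\rho_t\le1$, and the convergence is also weak-$*$ in $L^\infty(\Omega)$ for each $t$.

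\emph{Step 2. The pressure and the equation.} By \eqref{eq:xi} and \eqref{eq:bounds},
\[
 (1-|\Omega|^{-1})\langle q^k,1\rangle=\langle q^k,\xi^{k+1}-|\Omega|^{-1}\rangle\le\|\nabla_hq^k\|\,\|\xi^{k+1}-|\Omega|^{-1}\|_{-1}\le C.
\]
Thus $q^k$ is bounded in the discrete $H^1$ norm. Along a further subsequence, $q^h$ converges weakly in $L^2((0,T)\times\Omega)$ to some $p\ge0$ in $L^\infty(0,T;H^1(\Omega))$. The integrals of $q^h$ over time intervals converge strongly in $L^2(\Omega)$.

Test \eqref{eq:xi} with a smooth $\varphi$ and sum over $k$. We may replace $\xi^k$ by $\rho^k$, up to an error $o(1)$. The piecewise constant function equal to $U(x)$ on $Q_x$ converges to $U$ boundedly and almost everywhere. By \eqref{eq:F}, the limit is the weak formulation of \eqref{eq:CM}.

\emph{Step 3. The relation between density and pressure.} We follow the time-averaging argument of \cite{MRS,HS}. For $a<t<b$ with $t\in[t_k,t_{k+1})$,
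\[
 \langle q^h(t),1-\rho^h(a)\rangle=\langle q^k,\xi^{k+1}-\rho^h(a)\rangle\le C(b-a)+o(1).
\]
Integrating over $(a,b)$ and passing to the limit gives $\int_a^b\int_\Omega p_t(1-\rho_a)\le C(b-a)^2$. Divide by $b-a$ and let $b\downarrow a$, where $a$ is a Lebesgue point of $t\mapsto p_t\in L^2(\Omega)$. We obtain $\int_\Omega p_a(1-\rho_a)\le0$. The integrand is nonnegative, so $p(1-\rho)=0$ almost everywhere, and $\rho\in\mathcal S$.
\end{proof}

\end{document}
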